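\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}

\begin{document}
\begin{titlepage}
\vspace*{3cm}
\begin{center}
{\Large Diagram removal without unitarity violation\\[2mm]
for $Wt$ and $tWZ$ production at NLO}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill
\begin{quotation}
At NLO, $Wt$ and $tWZ$ production overlap with $t\bar t$ and $t\bar tZ$, and the difference between Diagram Removal 1 and 2 (DR1, DR2) is commonly read as their interference. Both methods are known to fail at high energy. The usual remedies need momentum reshuffling or an invariant-mass window. Here the doubly-resonant amplitude for $Wt$, $tWZ$ and $tWH$ is split exactly into a part that carries all resonances and obeys tree-level unitarity, and an explicit remainder without poles. Removing only the first part gives two new schemes, one non-negative and one that keeps the interference. Both are independent of the electroweak gauge parameter and need neither reshuffling nor a window. The remainder determines the failure of DR1 and DR2 in closed form. For $tWZ$ their cross sections at fixed angles grow linearly with $\hat s$, with opposite signs, and in Feynman gauge they tend to $\cos^4\theta_W\simeq0.6$ times their values in unitary gauge. For $Wt$, the term subtracted in DR2 is $(m_{Wb}^2+2m_W^2)/(m_t^2+2m_W^2)$ times the one subtracted here, at every energy. All results are analytic.
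\end{quotation}
\vfill
\end{titlepage}

\section{Introduction}

The NLO QCD corrections to $gb\to tW^-X$, where $X$ is absent or is a $Z$ or Higgs boson, include the processes $gg,q\bar q\to tW^-\bar bX$. Some of their diagrams contain an antitop propagator that can go on shell, and so duplicate top pair production. With the amplitude divided into singly-resonant (sr) and doubly-resonant (dr) diagrams, $\M_{tot}=\M_{sr}+\M_{dr}$, the two Diagram Removal methods \cite{DR,Hollik,tWH} retain
\begin{equation}
\mathrm{DR1}:\ |\M_{sr}|^2,\qquad\qquad
\mathrm{DR2}:\ |\M_{tot}|^2-|\M_{dr}|^2 .
\label{eq:DR}
\end{equation}
Diagram Subtraction \cite{DR,tWH,MadSTR} uses a gauge-invariant counterterm instead, but must reshuffle the momenta onto the antitop mass shell. A counterterm can also be built from an expansion about the pole \cite{Dong}.

In Ref.~\cite{source}, DR2 was extended to $tWZ$. The cross section fell from 15.6~fb with DR1 to 12.2~fb with DR2, the gap widened at high $p_T$, and it was left open whether DR2 describes the interference correctly. Ref.~\cite{tWZ} confirmed the growth and suspected a loss of gauge invariance. The closest earlier work is Ref.~\cite{window}. It shows in the toy process $gt\to bW$, and numerically for $tttW$, that a longitudinal $W$ boson drives DR1 and DR2 to equal and opposite unitarity-violating tails. It remarks that a choice of gluon gauge can tame the growth in the toy process, and it cures the problem by subtracting $|\M_{dr}|^2$ only inside a mass window (see also Ref.~\cite{MG7}). Window removal gives a consistent joint prediction, but not a single top amplitude or an interference term that behaves well by itself. The gauge dependence of Eq.~(\ref{eq:DR}) is still regarded as small in covariant gauges \cite{DR,tWH,bb4lH}.

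In this work such an amplitude is constructed, including for $tWZ$, where two longitudinal bosons and two antitop poles are present. Trading longitudinal polarisations for Goldstone bosons, so that individual diagrams do not grow with energy, is an established idea \cite{Wulzer,CHT,FD}. What is added here is its exact implementation in overlap removal, the closed form of the error made by DR1 and DR2, and their dependence on the electroweak gauge at leading power.

All amplitudes are at tree level and of order $g_s^2$, with $m_b=0$, $V_{tb}=1$ and vanishing widths. The notation is $m=m_t$, $g_W=g/\sqrt2$, $v=2m_W/g$, $c_W=\cos\theta_W$ and $s_W=\sin\theta_W$. The incoming momenta are $k_1,k_2$, and $t,\bar b,W,X$ carry $p_t,p_b,k,q$. The electroweak gauge is unitary unless stated otherwise. Gluon propagators are covariant and gluon polarisations are orthogonal to $k_1$ and $k_2$, so that the gluon gauge parameter drops out \cite{DR}. This convention is part of the definition of every removal scheme below.

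The quark line joining the outgoing $\bar b$ to the outgoing $t$ changes flavour exactly once. The doubly-resonant diagrams are those with no gluon attached to its $b$ part, which covers both $\bar t\to W\bar b$ and $\bar t\to W\bar bX$. Their sum is generated by solving the classical field equations perturbatively \cite{BG}. One starts from the waves $b_L=\chi e^{ip_bx}$, $W^+=\epsilon e^{ikx}$ and $Z=\eta e^{iqx}$ or $h=e^{iqx}$, where $\chi$ is the left-handed $\bar b$ spinor. One keeps the terms linear in each wave and amputates the top field with the spinor $\bar u$. The quark equations are
\begin{equation}
i\slashed D\,b_L=0,\qquad
(i\slashed D-M+g_s\slashed G)\,t=-g_W\slashed W^+b_L .
\label{eq:eom}
\end{equation}
Here $G$ is the gluon field produced by the incoming partons, $M=m(1+h/v)$, and $D=\partial-i(g/c_W)c_fZ$, with $c_f=T_3-Q_fs_W^2$ for each chiral field.

Now substitute $t=t'+a\,b_L$, where the function $a(x)$ depends only on the electroweak fields. Since $c_{t_L}-c_{b_L}=c_W^2$, Eq.~(\ref{eq:eom}) becomes
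\begin{gather}
(i\slashed D-M+g_s\slashed G)\,t'=-\slashed\cW\,b_L+M a\,b_L-g_s\slashed G\,a\,b_L,
\label{eq:shift}\\
\cW_\mu=g_WW^+_\mu+(i\partial_\mu+gc_WZ_\mu)\,a .\nonumber
\end{gather}
The shift $a\,b_L$ contains no gluon, so $t$ and $t'$ give the same amplitude. Let $R$ be the contribution of the first two sources in Eq.~(\ref{eq:shift}), and $K$ that of the third. Then, exactly,
\begin{equation}
\M_{dr}=R+K .
\label{eq:split}
\end{equation}
The function $a$ is fixed by requiring $n\cdot\cW=0$ with $n=p_b$, which makes it an electroweak Wilson line along the $\bar b$ direction. With $Q=k+q$, its coefficients of $e^{ikx}$ and $e^{iQx}$ are
\begin{equation}
a_1=g_W\frac{n\cdot\epsilon}{n\cdot k},\qquad
a_2=\frac{n\cdot(g_WW_2+gc_Wa_1\eta)}{n\cdot Q}.
\label{eq:a}
\end{equation}
The virtual field $W_2$ is given in Eq.~(\ref{eq:W2}), and terms with $\eta$ are omitted for $X=H$. The remainder is
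\begin{equation}
K_{Wt}=a_1\,\bar u\cP\chi,\qquad
K_{tWX}=a_2\,\bar u\cP\chi+a_1\,\bar u\,(\cP_X\chi+\cP\chi_X).
\label{eq:K}
\end{equation}
Here $\cP$ is the leading-order $t\bar t$ amplitude stripped of its two top spinors, with its propagators written in terms of $p_t,k_1,k_2$. The matrix $\cP_X$ is the same for $t\bar tX$, without the emission from the external antitop. Finally $\chi_Z=(g/c_W)c_{b_L}(\slashed p_b+\slashed q)^{-1}\slashed\eta\chi$ and $\chi_H=0$.

The new schemes, called Goldstone Diagram Removal, treat $K$ as part of single top production:
\begin{equation}
\mathrm{GDR1}:\ |\M_{sr}+K|^2,\qquad\qquad
\mathrm{GDR2}:\ |\M_{tot}|^2-|R|^2 .
\label{eq:GDR}
\end{equation}
They are evaluated at the original momenta. They are built from amplitudes linear in $\epsilon$ and $\eta$, so spin correlations in the boson decays are kept.

To be usable at NLO, $K$ must not introduce singularities. Its top propagators carry either $p_t+q$, which lies above the mass shell, or $p_t-k_i$ and $p_t+q-k_i$, which are not timelike. Its gluon propagators have virtuality at least $(m+m_W)^2$. The remaining denominators are $(p_b+q)^2\ge m_Z^2$, $Q^2-m_W^2>m_X^2$ and $(k_i-q)^2\le-m_Z^2(m+m_W)^2/\hat s$. The coefficients $a_1,a_2$ are bounded, because they depend only on the direction of $n$ while $k$ and $Q$ are timelike. Hence $K$ is bounded over the whole phase space at fixed $\hat s$.

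It follows that $R$ has the same residues as $\M_{dr}$ at both antitop poles, and that $\M_{sr}+K$ has the same collinear singularities as $\M_{sr}$. The Born term, the virtual corrections and the infrared counterterms are therefore unchanged. As in DR2, the simple poles in the interference are integrated as principal values.

\section{Results and discussion}

The high-energy statements refer to the \emph{hard region}. There $E=\sqrt{\hat s}\to\infty$, with all energy fractions and all angles between external momenta bounded away from zero, so that every virtuality is of order $E^2$. In a spontaneously broken gauge theory, a complete tree amplitude with $N$ legs is $O(E^{4-N})$ in this region \cite{CLT}. Thus $\M_{tot}=O(E^{-1})$ for $Wt$ and $\M_{tot}=O(E^{-2})$ for $tWX$.

The polarisation vectors are decomposed as
\begin{equation}
\epsilon=e+\alpha k,\quad \eta=e'+\beta q,\qquad
\alpha=\frac{n\cdot\epsilon}{n\cdot k}\equiv\frac{\phi_W}{m_W},\quad
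\beta=\frac{n\cdot\eta}{n\cdot q}\equiv\frac{\phi_Z}{m_Z},
\end{equation}
so that $n\cdot e=n\cdot e'=0$. A basis for the $W$ boson consists of two transverse vectors orthogonal to $k$ and $n$, with $\phi_W=0$, and the longitudinal vector $k/m_W-m_Wn/(n\cdot k)$, with $\phi_W=1$. The same holds for the $Z$ boson. In all cases $e$ and $e'$ are $O(1)$ in the hard region.

\medskip
For $Wt$ one has $a_1=\sqrt2\,\phi_W/v$, and the first-order part of $\cW$ is $g_We$. With $p=k+p_b$,
\begin{equation}
R=\bar u\,\cP\,\frac{1}{\slashed p+m}\,(g_W\slashed e-ma_1)\,\chi,\qquad
K=\frac{\sqrt2\,\phi_W}{v}\,\bar u\cP\chi .
\label{eq:Wt}
\end{equation}
For the longitudinal state $\slashed e\chi=0$, so in $R$ this state is replaced exactly by a Goldstone boson. Each spinor is $O(E^{1/2})$, while $\cP$ and the propagator are $O(E^{-1})$. Therefore $R=O(E^{-1})$ and $K=O(1)$. Both schemes in Eq.~(\ref{eq:GDR}) then obey the same bound as $|\M_{tot}|^2$. By contrast, inserting $\M_{sr}=\M_{tot}-R-K$ in Eq.~(\ref{eq:DR}) gives
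\begin{equation}
\mathrm{DR1}=+|K|^2+O(E^{-1}),\qquad
\mathrm{DR2}=-|K|^2+O(E^{-1}),
\label{eq:pm}
\end{equation}
which is the pattern seen in Ref.~\cite{window}.

The terms subtracted in DR2 and GDR2 can be compared at any energy. They differ only for the longitudinal state, where the decay vertex is $a_1\slashed p\chi$ in $\M_{dr}$ and $-ma_1\chi$ in $R$. Averaging over the decay direction in the $W\bar b$ rest frame turns $\chi\bar\chi=P_L\slashed p_b$ into a multiple of $P_L\slashed p$. Summed over $W$ polarisations, the decay density matrices are then, up to a common factor,
\begin{equation}
\M_{dr}:\ (2m_W^2P_R+p^2P_R)\,\slashed p,\qquad\quad
R:\ (2m_W^2P_R+m^2P_L)\,\slashed p .
\end{equation}
Production conserves parity and involves only three independent momenta, so the $\gamma_5$ terms vanish in the spin sum. The cross sections obtained from $|\M_{dr}|^2$ and $|R|^2$ thus satisfy
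\begin{equation}
\frac{d\sigma_{dr}}{dp^2}=\frac{p^2+2m_W^2}{m^2+2m_W^2}\;\frac{d\sigma_R}{dp^2}.
\label{eq:ratio}
\end{equation}
This holds in both channels, for every $\hat s$ and every top quark direction. For $m=172.5$~GeV and $m_W=80.4$~GeV, the factor is 2.4 at $m_{Wb}=300$~GeV and 6.2 at 500~GeV, so the effect is large well inside the LHC range.

In the $q\bar q$ channel the line shape is elementary. The spin-even part of the density matrix, placed between the two propagator numerators, is proportional to $(p^2+m^2)\slashed p-2mp^2$. Contracting its production trace with the angular average of the light-quark tensor gives
\[
B=(p^2+m^2)\Big[\tfrac32(\hat s-m^2-p^2)-\frac{\lambda}{2\hat s}\Big]+6m^2p^2,
\]
where $\lambda=(\hat s-m^2-p^2)^2-4m^2p^2$. The decay contributes a factor $(1-m_W^2/p^2)^2$. The normalisation is fixed at the pole by $d\sigma_R/dp^2\to\sigma_{t\bar t}\,m\Gamma_t/[\pi(p^2-m^2)^2]$, with the leading-order $\sigma_{t\bar t}$ and $\Gamma_t$. The result is
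\begin{equation}
\frac{d\sigma_R^{q\bar q}}{dp^2}=\frac{\alpha_s^2\,(m^2+2m_W^2)}{108\pi v^2\hat s^3}\,
\frac{\lambda^{1/2}B}{(p^2-m^2)^2}\Big(1-\frac{m_W^2}{p^2}\Big)^2 .
\label{eq:line}
\end{equation}

The gauge-invariant reference for the inclusive rate is Global Subtraction (GS), in which the narrow-width pair cross section is subtracted and the regulator width is sent to zero \cite{Tait,tWH}. By this definition, $\sigma_{\rm GS}-\sigma_{\rm DR2}$ is the finite part of $\int d\sigma_{dr}$, and $\sigma_{\rm GS}-\sigma_{\rm GDR2}$ is that of $\int d\sigma_R$. A fixed interval in $p^2$ around the pole contributes $O(1/\hat s)$ to either. Above it, with $z=p^2/\hat s$, one has $\lambda^{1/2}B\to\hat s^2p^2(1-z)^2(2+z)/2$. In the $q\bar q$ channel, as $\hat s\to\infty$, this gives
\begin{equation}
\sigma_{\rm GS}-\sigma_{\rm DR2}\to\frac{\alpha_s^2}{288\pi v^2},\qquad
\sigma_{\rm GS}-\sigma_{\rm GDR2}\simeq\frac{\alpha_s^2(m^2+2m_W^2)}{108\pi v^2\,\hat s}\ln\frac{\hat s}{m^2}.
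\label{eq:GS}
\end{equation}
Relative to $\sigma_{t\bar t}\simeq8\pi\alpha_s^2/(27\hat s)$, the mismatch is reduced from linear to logarithmic in $\hat s$.

\medskip
For $tWZ$ and $tWH$, the two boson waves source a virtual $W$ field. With $\Delta=Q^2-m_W^2=2k\cdot q+m_X^2$, it is
\begin{gather}
W_2=\frac1\Delta\Big(J-\frac{Q\cdot J}{m_W^2}\,Q\Big),\label{eq:W2}\\
J_Z=gc_W\big[(\epsilon\cdot\eta)(q-k)+2(k\cdot\eta)\epsilon-2(q\cdot\epsilon)\eta\big],\qquad
J_H=\frac{2m_W^2}{v}\,\epsilon .\nonumber
\end{gather}
By Eq.~(\ref{eq:a}), the second-order part of $\cW$ is $\cW_2=\Pi(g_WJ/\Delta+gc_Wa_1\eta)$, where $\Pi V=V-Q\,(n\cdot V)/(n\cdot Q)$.

Consider first the $Z$ boson. The growing part $\beta q$ of its polarisation is a pure gauge. It is removed from all quark lines by rescaling each chiral field by $1+(g/c_W)c_f\beta e^{iqx}$. This does not change the amplitude, since the added terms have no external poles. Afterwards the $Z$ boson couples through $e'$, and through a pseudoscalar top coupling of size $m\phi_Z/v$.

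Set $r=s_W^2/c_W^2$. The rescaling multiplies the first and third sources in Eq.~(\ref{eq:shift}) by $1-gc_W\beta e^{iqx}$, and the second by $1-\frac12(1-r)gc_W\beta e^{iqx}$. In the three sources, the second-order coefficients $\cW_2$, $a_2$ and $a_2$ are thereby replaced, in this order, by
\begin{equation}
\widetilde\cW=\cW_2-gc_W\beta\,g_We,\qquad
\tilde a=a_2-\tfrac12(1-r)gc_W\beta a_1,\qquad
\tilde a-\frac{\phi_Za_1}{v}.
\label{eq:three}
\end{equation}
These are evaluated using $Q\cdot J_Z=gc_W\,r\,m_W^2\,\epsilon\cdot\eta$ and
\begin{gather*}
\frac{J_Z}{gc_W}=\hat J+2k\cdot q\,(\beta e-\alpha\eta)+(\alpha\,k\cdot e'-\beta\,q\cdot e+\alpha\beta\,k\cdot q)\,Q,\\
\hat J=(e\cdot e')(q-k)+2(k\cdot e')e-2(q\cdot e)e' .
\end{gather*}
With $\rho=n\cdot(q-k)/(n\cdot Q)$, which lies between $-1$ and $1$, one finds
\begin{align}
\widetilde\cW&=\frac{g_Wgc_W}{\Delta}\,\Pi\big[\hat J+m_Z^2(\alpha\eta-\beta e)\big],\label{eq:Z}\\
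\tilde a&=\frac{g_Wgc_W}{\Delta}\Big[(\rho-r)\,e\cdot e'+(1-r)\,\alpha\,k\cdot e'-(1+r)\,\beta\,q\cdot e+\tfrac12(\rho+r)\,\alpha\beta m_Z^2\Big].\nonumber
\end{align}
For the Higgs boson no rescaling is needed. The factor $M$ in Eq.~(\ref{eq:shift}) gives $\tilde a=a_2+a_1/v$, the third coefficient is $\tilde a-a_1/v$, and
\begin{equation}
\widetilde\cW=\frac{2g_Wm_W^2}{v\Delta}\,\Pi\epsilon,\qquad
\tilde a=\frac{2g_W}{v\Delta}\Big[\alpha\Big(m_W^2\frac{n\cdot k}{n\cdot Q}+\frac{m_H^2}{2}\Big)-q\cdot e\Big].
\label{eq:H}
\end{equation}

Equations~(\ref{eq:Z}) and (\ref{eq:H}) are exact. Their numerators are at most $O(E)$, so $\widetilde\cW$ and $\tilde a$ are $O(E^{-1})$ for all polarisations. Compared with Eq.~(\ref{eq:Wt}), every diagram of $R$ now contains either one of these two sources, or one more quark propagator and a bounded vertex. In $K$, the only term not suppressed in the same way comes from the last expression in Eq.~(\ref{eq:three}). With $\phi_H\equiv1$, the result is
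\begin{equation}
R=O(E^{-2}),\qquad
K=-\kappa\,\frac{\sqrt2}{v^2}\,\phi_W\phi_X\;\bar u\cP\chi+O(E^{-1}),
\label{eq:main}
\end{equation}
where $\kappa=1$ in unitary gauge. Thus GDR1 and GDR2 are $O(E^{-4})$, like $|\M_{tot}|^2$. DR1 and DR2 again obey Eq.~(\ref{eq:pm}), and now exceed this bound by four powers of $E$.

In an $R_\xi$ gauge the $W$ propagator acquires an extra term, which changes $g_WW_2$ by $-a_\xi Q$, where
\begin{equation}
a_\xi=-\frac{g_W\,Q\cdot J}{m_W^2\,(Q^2-\xi m_W^2)} .
\end{equation}
Goldstone exchange cancels this term between on-shell quarks, and therefore adds the source $ma_\xi\chi$ to Eq.~(\ref{eq:eom}). The total extra source is $a_\xi(\slashed p_b+\slashed Q+m)\chi$, which cancels the adjacent antitop propagator. Consequently
\begin{equation}
\M_{dr}^{(\xi)}=\M_{dr}-a_\xi\,\bar u\cP\chi .
\label{eq:xi}
\end{equation}
Equation~(\ref{eq:a}) shifts $a_2$ by $-a_\xi$, so $K$ changes by exactly the same amount. Hence $R$, GDR1 and GDR2 do not depend on $\xi$.

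DR1 and DR2 do depend on it. At fixed $\xi$, up to $O(E^{-1})$, the coefficient $a_\xi$ equals $-\sqrt2\,s_W^2\phi_W\phi_Z/v^2$ for $tWZ$ and $-\sqrt2\,\phi_W/v^2$ for $tWH$. In every such gauge, including Feynman gauge, Eq.~(\ref{eq:main}) therefore holds with
\begin{equation}
\kappa=c_W^2\quad(tWZ),\qquad\qquad \kappa=0\quad(tWH).
\label{eq:kappa}
\end{equation}
Going from unitary to Feynman gauge multiplies the asymptotic $tWZ$ predictions by $c_W^4\simeq0.60$, and it changes the power of $E$ for $tWH$. The effect needs a virtual $W$ boson, so it cannot be seen in gauge checks made on $Wt$.

\medskip
It remains to convert $|K|^2$ into a cross section, for which the masses can be neglected. Let $P=k_1+k_2-p_t$ be the recoil momentum and $z=P^2/\hat s$. Let $\theta$ be the top quark angle in the partonic frame, and $\tau=\frac14\sin^2\theta$. The spin- and colour-averaged value of $|\bar u\cP\chi|^2$ is linear in $p_b$; denote it by $g_s^4F$ when $p_b$ is replaced by $P$. Integration over the two or three recoiling particles replaces $p_b$ by $P/2$ or $P/3$, and supplies the volume $1/(8\pi)$ or $z\hat s/(256\pi^3)$. The remaining flux and phase-space factors are $(1-z)\,dz\,d\cos\theta/(64\pi^2)$, so
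\begin{equation}
\frac{d\sigma_K^{Wt}}{dz\,d\cos\theta}=\frac{\alpha_s^2\,(1-z)F}{32\pi v^2},\qquad
\frac{d\sigma_K^{tWX}}{dz\,d\cos\theta}=\frac{\kappa^2\alpha_s^2\,\hat s\,z(1-z)F}{1536\pi^3v^4}.
\label{eq:sigK}
\end{equation}
For $q\bar q$ the averaged square is $\frac89g_s^4[(k_1\cdot p_t)(k_2\cdot p_b)+(k_2\cdot p_t)(k_1\cdot p_b)]/\hat s^2$, which gives
\begin{equation}
F_{q\bar q}=\tfrac29(1-z)\big[1-2(1-z)\tau\big].
\end{equation}
For $gg$, up to an overall sign, $\cP=g_s^2(T^aT^b\cP_{12}+T^bT^a\cP_{21})$, where
\[
\cP_{12}=\frac{\slashed\epsilon_1(\slashed p_t-\slashed k_1)\slashed\epsilon_2}{(p_t-k_1)^2}
+\frac{(\epsilon_1\cdot\epsilon_2)(\slashed k_1-\slashed k_2)}{\hat s}
\]
and $\cP_{21}$ follows from $1\leftrightarrow2$. In two-component notation $\bar u\cP_{ij}=\sqrt{8E_t/\hat s}\;\psi_{ij}$, with the row vectors listed in Table~\ref{tab:psi}.

\begin{table}[h!]
\centering
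\begin{tabular}{|c|c|c|}
\hline
$\epsilon_1,\epsilon_2$ & $\psi_{12}$ & $\psi_{21}$\\
\hline
$+,+$ & $(0,-C)$ & $(0,-S^2/C)$\\
$-,-$ & $(C^2/S,0)$ & $(S,0)$\\
$+,-$ & $u_0/2-(\delta/S,0)$ & $u_0/2+(0,\delta/C)$\\
$-,+$ & $-u_0/2$ & $-u_0/2$\\
\hline
\end{tabular}
\caption{Production spinors for gluon polarisations $(\hat x\pm i\hat y)/\sqrt2$, with $k_1$ along $\hat z$ and the top quark in the $xz$ plane. Here $S=\sin\frac\theta2$, $C=\cos\frac\theta2$, $u_0=(-S,C)$ and $\delta=z/(1-z)$.}
\label{tab:psi}
\end{table}

Contracting two of these spinors with $P$ gives $4(1-z)\langle\psi,\psi'\rangle$, where $\langle\psi,\psi'\rangle=\psi\cdot\psi'-(1-z)(\psi\cdot u_0)(\psi'\cdot u_0)$. The sums over polarisations are
\begin{align*}
\textstyle\sum\big(\langle\psi_{12},\psi_{12}\rangle+\langle\psi_{21},\psi_{21}\rangle\big)&=(1+\delta^2)/\tau-4+3z+4(1-z)\tau,\\
\textstyle\sum\langle\psi_{12},\psi_{21}\rangle&=1+z/2-2(1-z)\tau .
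\end{align*}
Their colour weights are $16/3$ and $-4/3$, and the average is $1/256$, so
\begin{equation}
F_{gg}=\frac{1-z}{48}\Big[\frac{4(1+\delta^2)}{\tau}-17+\frac{23}{2}z+18(1-z)\tau\Big].
\end{equation}
At $z=0$, $F_{q\bar q}$ and $F_{gg}$ reduce to one half of the known massless pair-production matrix elements, as they must for a single chirality. For $\tau\to0$, $(1-z)F_{gg}$ is proportional to the splitting function $z^2+(1-z)^2$.

By Eq.~(\ref{eq:pm}), the DR1 and DR2 cross sections in any bin inside the hard region approach plus and minus the integral of Eq.~(\ref{eq:sigK}) over that bin. Table~\ref{tab:sig} gives the values reached at fixed $\theta$ as the bin is enlarged to cover all recoil momenta. The $q\bar q$ entries integrate over $\theta$ to
\begin{equation}
\sigma_K^{Wt}=\frac{\alpha_s^2}{288\pi v^2},\qquad
\sigma_K^{tWX}=\frac{\kappa^2\alpha_s^2\,\hat s}{51840\,\pi^3v^4}.
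\end{equation}
The first value agrees with Eq.~(\ref{eq:GS}), which was derived separately with full mass dependence.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
Process & Unit & $q\bar q$ & $gg$\\
\hline
$Wt$ & $\alpha_s^2/(32\pi v^2)$ & $\frac{2}{27}-\frac{\tau}{9}$ & $\frac{1}{18\tau}-\frac{113}{1152}+\frac{3\tau}{32}$\\
$tWZ$, $tWH$ & $\kappa^2\alpha_s^2\hat s/(1536\pi^3v^4)$ & $\frac{1}{54}-\frac{\tau}{45}$ & $\frac{1}{36\tau}-\frac{31}{1440}+\frac{3\tau}{160}$\\
\hline
\end{tabular}
\caption{High-energy form of $d\sigma/d\cos\theta$ with DR1. For DR2 the sign is reversed. In any hard bin, the complete result, GDR1 and GDR2 are all $O(1/\hat s)$.}
\label{tab:sig}
\end{table}

Some limits of these results should be noted. No events have been generated, so the change in the hadronic cross sections of Ref.~\cite{source} is not quantified. For $tWZ$ and $tWH$ the unitarity bound is proved in the hard region, and not uniformly in the collinear regions. The direction $n$ is a choice, so the separation of the processes remains a convention, although it no longer involves terms that violate unitarity. Finally, GDR2 and the pair sample add up to $|\M_{tot}|^2$ exactly when the latter follows $|R|^2$. With a narrow-width normalisation, the finite part of $\int d\sigma_R$ is missing, and at low $\hat s$ it need not be smaller than the corresponding term for DR2.

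In conclusion, the high-energy difference between DR1 and DR2 for $tWZ$ does not measure a physical interference. It tends to twice the square of a gauge-dependent contact term, which cancels in the complete amplitude. Moving the remainder $K$ to the singly-resonant side removes this growth and the dependence on the electroweak gauge parameter. It gives a non-negative single top prediction and an interference term that both respect tree-level unitarity, for $Wt$, $tWZ$ and $tWH$, with no reshuffling and no mass window.

\end{document}
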